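# Beyond Sjöstrand's class: Wiener's lemma without convolution domination, and the sharp weights for the Schur class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Strohmer proved that the weighted Sjöstrand class on a locally compact abelian group is an inverse-closed algebra of pseudodifferential operators. We place this class at the end $p=\infty$ of a scale of algebras $\mathcal A_{p,v}$, which grow strictly as $p$ decreases and reach the weighted Schur class at $p=1$. We prove that $\mathcal A_{p,v}$ is inverse-closed for every $p>1$, on the same groups and for the same weights. For $p=1$ we find two conditions on the weight that are always necessary, and are sufficient for regular weights. In particular, for concave sublinear $\psi$, the Schur algebra on $\mathbb Z^d$ with weight $e^{\psi(|x|)}$ is inverse-closed if and only if $\int_2^\infty \psi(t)\,(t\log^2t)^{-1}dt=\infty$. This replaces the polynomial growth hypothesis of Barnes and Gröchenig–Leinert by the optimal one, and answers a question of Tessera in the negative.

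## 1. Introduction

### 1.1 Setting

As in [GS], let $G$ be a second countable locally compact abelian group. Its phase space $\Xi=G\times\widehat G$ carries the Plancherel-normalized Haar measure $|\cdot|$. Write $\pi(x,\xi)f(t)=\langle\xi,t\rangle f(t-x)$.

By the structure theorem, $G=\mathbb R^{d_0}\times G_0$, where $G_0$ has a compact open subgroup $K$. Let $\varphi$ be the $L^2$-normalization of $e^{-\pi|t|^2}\otimes 1_K$, and put $Vf(z)=\langle f,\pi(z)\varphi\rangle$.

A weight $v:\Xi\to[1,\infty)$ is *admissible* if it is continuous, even in each coordinate and submultiplicative, $v(0)=1$, and it satisfies the GRS condition $v(nz)^{1/n}\to1$ for all $z$. For a $v$-moderate weight $m$, the modulation space $M^{q,r}_m$ has norm $\|m\,Vf\|_{L^{q,r}}$. We write $M^q=M^{q,q}_1$, so $M^2=L^2(G)$. The conjugate exponent of $p$ is $p'$.

The *Gabor kernel* of $T\in\mathcal B(L^2(G))$ is
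$$k_T(z,w)=\langle T\pi(w)\varphi,\pi(z)\varphi\rangle .$$
If $T$ has Kohn–Nirenberg symbol $\sigma$, then $|k_T|$ is the modulus of a short-time Fourier transform of $\sigma$, up to a change of variables. The symbol belongs to the weighted Sjöstrand class exactly when
$$\int_\Xi\ \sup_{z}|k_T(z+u,z)|\ v(u)\,du<\infty; \tag{1}$$
see [GS, Lemma 4.2 and Theorem 4.5].

### 1.2 Previous results

**Convolution-dominated classes.** The main theorem of Gröchenig and Strohmer [GS, Theorem 5.4] says that if $T$ satisfies (1) and is invertible on $L^2(G)$, then $T^{-1}$ satisfies (1). It extends the theorems of Sjöstrand [Sj] and Gröchenig [G2] on $\mathbb R^d$, and rests on the matrix theorem of Gohberg–Kaashoek–Woerdeman [GKW] and Baskakov [Bas].

Later versions replace $\ell^1_v$ by other solid convolution algebras [GR] or by quasi-Banach algebras [CG, DS], or allow certain nonabelian index groups [FGL]. All of these require the kernel to be dominated by an integrable function of the displacement.

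**Schur classes.** Moving the supremum in (1) outside the integral gives the Schur class. The weighted Schur algebra on $\mathbb Z^d$ is inverse-closed for radial log-concave GRS weights satisfying
$$v(x)\ge c\,(1+|x|)^\delta\quad\text{for some }c,\delta>0. \tag{2}$$
This is due to Gröchenig and Leinert [GL], building on Barnes [Bar]. The extensions in [Su, T1, KB, DS] keep a polynomial lower bound of this kind. For $v=1$ the statement is false [T2].

Under (2), Tessera proved that a matrix in the weighted Schur algebra which is bounded below on one $\ell^q$ is bounded below on all of them, and has a left inverse in the algebra. He asked whether this holds on $\mathbb Z$ for logarithmic decay [T1, §1.4].

### 1.3 New results

For $1\le p\le\infty$ define
$$N_{p,v}(T)=\sup_\mu\int_\Xi\big\|k_T(\cdot+u,\cdot)\big\|_{L^p(\mu)}\,v(u)\,du ,$$
where $\mu$ runs over all Borel probability measures on $\Xi$. Put
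$$\mathcal A_{p,v}=\{T\in\mathcal B(L^2(G)):\ N_{p,v}(T)+N_{p,v}(T^*)<\infty\}.$$
Taking $\mu$ with full support shows that $N_{\infty,v}(T)$ is the integral (1). Thus $\mathcal A_{\infty,v}$ is the class of [GS]. At the other end,
$$N_{1,v}(T)=\sup_w\int|k_T(z,w)|\,v(z-w)\,dz,$$
so $\mathcal A_{1,v}$ is the weighted Schur class.

**Theorem 1.** *Let $v$ be admissible and $1\le p\le\infty$.*

*(a) With an equivalent norm, $\mathcal A_{p,v}$ is a unital Banach $*$-algebra. Its elements are bounded on $M^{q,r}_m$ whenever $m$ is $v$-moderate, $1\le q,r\le\infty$ and $|1/q-1/r|\le 1-1/p$.*

*(b) Let $p>1$. If $T\in\mathcal A_{p,v}$ is invertible on $L^2(G)$, or on any one space $M^q$ with $1\le q\le\infty$, then $T$ is invertible in $\mathcal A_{p,v}$. Hence it is invertible on all the spaces in (a).*

*(c) If $G$ is infinite and $p_1<p_2$, then $\mathcal A_{p_2,v}\subsetneq\mathcal A_{p_1,v}$.*

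The main theorem of [GS] is the case $p=\infty$, $q=2$ of (b). The range $p>1$ is optimal, and the next theorem describes the endpoint.

Let $\Omega_j=\{z\in\Xi:v(z)\le2^j\}$. For $L\ge1$ let
$$\kappa_n(L)=\sup_{z_1,\dots,z_n\in\Xi}\ v(z_1+\dots+z_n)\prod_{i=1}^n\min\Big(1,\frac{L}{v(z_i)}\Big)\ \ge 1 .$$
We consider an Osgood-type growth condition (with $1/\infty=0$) and a uniform GRS condition:
$$\sum_{j\ge0}\frac1{\log(2+|\Omega_j|)}=\infty, \tag{O}$$
$$\lim_{n\to\infty}\kappa_n(L)^{1/n}=1\quad\text{for every }L\ge1. \tag{U}$$

Write $F^{(n)}=F+\dots+F$ for the $n$-fold sumset. Call $v$ *regular* if there is an integer $\gamma\ge1$ with
$$|\Omega_j^{(2^k)}|\le\big(2^k+|\Omega_{j+\gamma k}|\big)^\gamma\qquad(j\ge0,\ k\ge1).$$
Section 6 shows that radial log-concave GRS weights are regular and satisfy (U). The same holds, on every group, for weights with $v(z+w)\le \mathrm{const}\cdot(v(z)+v(w))$.

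**Theorem 2.** *Let $G$ be infinite and $v$ admissible.*

*(a) If $\mathcal A_{1,v}$ is inverse-closed in $\mathcal B(L^2(G))$, then (O) and (U) hold. If (O) fails, there is even an $L^2$-invertible $T\in\mathcal A_{1,v}$ whose inverse is not bounded on $M^1$.*

*(b) If $v$ is regular and satisfies (O) and (U), then the conclusion of Theorem 1(b) holds for $p=1$.*

This characterizes inverse-closedness for regular weights. We do not claim sufficiency for irregular ones.

**Corollary 3.** *Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\psi(0)=0$ and $\psi(t)=o(t)$ as $t\to\infty$. Let $v=e^{\psi(|\cdot|)}$. Each of the following is equivalent to*
$$\int_2^\infty\frac{\psi(t)}{t\log^2t}\,dt=\infty. \tag{3}$$

- *The Schur algebra of matrices on $\mathbb Z^d$ with weight $v$ is inverse-closed in $\mathcal B(\ell^2)$.*
- *The algebra $\mathcal A_{1,v}$ on $\mathbb R^d$ is inverse-closed in $\mathcal B(L^2)$.*

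*If (3) fails, some matrix in the weighted Schur algebra is invertible on $\ell^q$ for every $q>1$, but is not bounded below on $\ell^1$.*

For example, if $\psi(t)=\log t/(\log\log t)^\beta$ for large $t$, then inverse-closedness holds exactly when $\beta\le1$. So (2) is not necessary. On the other hand, inverse-closedness fails for every power of the logarithm, and Tessera's question has a negative answer.

To our knowledge, Theorem 1 for $1<p<\infty$, Theorem 2 and Corollary 3 are new.

**Borrowed ideas.** The passage from operators to matrices through a tight Gabor frame follows [G2, GS]. Comparing spectral radii is Hulanicki's method [H]. Splitting off a polynomial part goes back to elementary proofs of Wiener's lemma such as [N].

The matrix norm in §2 is a discrete, weighted relative of the strong integrability norm of Beceanu and Goldberg [BG]. Their Wiener theorem concerns one fixed Banach space, and assumes a tail condition and invertibility on that space.

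Section 4 iterates a truncation estimate used in [Bar, GL]. The binary tree in §5 is suggested by Kalton's unweighted example, reported in [T1].

## 2. The matrix algebras

In this section $\Gamma$ is a countable abelian group, and $v\ge1$ is an even submultiplicative GRS weight on $\Gamma$ with $v(0)=1$.

For a matrix $A$ on $\Gamma$ and $F\subset\Gamma$, put $A_F(x,y)=A(x,y)1_F(x-y)$. Let $A_u=A_{\{u\}}$ be the $u$-th diagonal. Define
$$n_{p,v}(A)=\sup_{\|f\|_p\le1}\sum_{u}v(u)\|A_uf\|_p=\sup_\nu\sum_u v(u)\,\|A(\cdot+u,\cdot)\|_{L^p(\nu)},$$
where $\nu$ runs over the probability measures on $\Gamma$. For $p<\infty$ the two expressions correspond through $\nu=|f|^p$. For $p=\infty$ both equal $\sum_u v(u)\sup_y|A(y+u,y)|$.

Let $\mathcal C_{p,v}=\mathcal C_{p,v}(\Gamma)$ be the space of matrices with
$$\|A\|_{p,v}=\max\big(n_{p,v}(A),\,n_{p,v}(A^*)\big)<\infty .$$
This norm is nondecreasing in $p$, in $v$, and in the moduli of the entries. For $p=1$ it is the supremum of the weighted row and column sums. Write $\|A\|_S=\|A\|_{1,1}$ for the unweighted Schur norm. Schur's test gives
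$$\|A\|_{q\to q}\le\|A\|_S\le\|A\|_{p,v}\qquad(1\le q\le\infty).$$

Since $(AB)_u=\sum_{s+t=u}A_sB_t$, we have
$$\sum_uv(u)\|(AB)_uf\|_p\le\sum_tv(t)\sum_sv(s)\|A_sB_tf\|_p\le n_{p,v}(A)\,n_{p,v}(B)\,\|f\|_p .$$
Completeness follows from Fatou's lemma. So $\mathcal C_{p,v}$ is a unital Banach $*$-algebra.

Let $\rho_{p,v}$, $\rho_S$ and $\rho_q$ be the spectral radii for the norms $\|\cdot\|_{p,v}$, $\|\cdot\|_S$ and $\|\cdot\|_{q\to q}$. Then $\rho_q\le\rho_S\le\rho_{p,v}$.

**Lemma 4.** *If $p>1$ and $A\in\mathcal C_{p,v}$, then $\|A-A_F\|_{p,v}\to0$ as the finite set $F$ increases to $\Gamma$.*

*Proof.* It suffices to treat $n_{p,v}(A-A_F)$, which is nonincreasing in $F$. Suppose it exceeds some $\delta>0$ for every finite $F$. Then we can choose inductively disjoint finite sets $F_1,F_2,\dots$ and unit vectors $f_i\in\ell^p$ with
$$\sum_{u\in F_i}v(u)\|A_uf_i\|_p>\delta .$$
Put $f=\max_{i\le N}|f_i|$. Then $\|f\|_p\le N^{1/p}$. Also $\|A_uf\|_p\ge\|A_uf_i\|_p$ for $i\le N$, because $A_u$ has only one diagonal. Hence $N\delta\le n_{p,v}(A)N^{1/p}$ for all $N$, which is impossible. ∎

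**Lemma 5.** *Let $A\in\mathcal C_{p,v}$, let $F\ni0$ be finite, and put $B=A_F$ and $E=A-B$. Then*
$$n_{p,v}(A^N)\le c_N\big(\|B\|_{p\to p}+n_{p,v}(E)\big)^N,\qquad c_N=\#F^{(N)}\cdot\max_{F^{(N)}}v,$$
*and $c_N^{1/N}\to1$.*

*Proof.* For $\chi\in\widehat\Gamma$ let $B^\chi=\sum_{s\in F}\chi(s)B_s$. This is the conjugate of $B$ by the operator of multiplication by $\chi$, so $\|B^\chi\|_{p\to p}=\|B\|_{p\to p}$.

Use the alphabet $\{*\}\sqcup\Gamma$. Set $X_*^\chi=B^\chi$ and $\omega(*)=1$. For $u\in\Gamma$ set $X^\chi_u=E_u$ and $\omega(u)=v(u)$. With $R=\|B\|_{p\to p}+n_{p,v}(E)$, we have
$$\sum_i\omega(i)\|X_i^\chi f\|_p\le R\|f\|_p\qquad(f\in\ell^p).$$
For a word $\mathbf i=(i_1,\dots,i_N)$, let $W^\chi_{\mathbf i}=X^\chi_{i_1}\cdots X^\chi_{i_N}$ and $\omega(\mathbf i)=\prod_l\omega(i_l)$. Summing over $i_1$, then $i_2$, and so on gives
$$\sum_{\mathbf i}\omega(\mathbf i)\|W_{\mathbf i}^\chi f\|_p\le R^N\|f\|_p. \tag{4}$$

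Write $W_{\mathbf i}$ for the value at the trivial character. Then $A^N=\sum_{\mathbf i}W_{\mathbf i}$, with absolute convergence in each entry. Let $t$ be the sum of those letters of $\mathbf i$ that lie in $\Gamma$, so that $v(t)\le\omega(\mathbf i)$. Since $\Gamma$ is abelian, $W_{\mathbf i}$ is supported on the diagonals in $t+F^{(N)}$, and
$$W^\chi_{\mathbf i}=\sum_{s\in F^{(N)}}\chi(s)\,(W_{\mathbf i})_{t+s}.$$
Fourier inversion gives $\|(W_{\mathbf i})_{t+s}f\|_p\le\int_{\widehat\Gamma}\|W^\chi_{\mathbf i}f\|_p\,d\chi$, where $d\chi$ is normalized Haar measure. Therefore
$$\sum_uv(u)\|(W_{\mathbf i})_uf\|_p\le c_N\,\omega(\mathbf i)\int_{\widehat\Gamma}\|W^\chi_{\mathbf i}f\|_p\,d\chi .$$
Summing over $\mathbf i$ and using (4) proves the inequality.

Finally, $\#F^{(N)}\le(N+1)^{\#F}$. By the GRS condition,
$$\max_{F^{(N)}}v\le\prod_{s\in F}\ \max_{0\le l\le N}v(ls)=e^{o(N)}. \qquad ∎$$

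**Proposition 6.** *If $1<p\le\infty$, then $\rho_{p,v}(A)=\rho_2(A)$ for every $A\in\mathcal C_{p,v}$.*

*Proof.* In Lemma 5 we have $\|B\|_{p\to p}\le\|A\|_{p\to p}+n_{p,v}(E)$, and Lemma 4 makes $n_{p,v}(E)$ arbitrarily small. Applying this to $A$ and $A^*$ gives
$$\rho_{p,v}(A)\le\max\big(\|A\|_{p\to p},\|A^*\|_{p\to p}\big). \tag{5}$$

Let $p<\infty$ and $\theta=2\min(1/p,1/p')\in(0,1]$. By Riesz–Thorin, the right side of (5) is at most $\|A\|_{2\to2}^\theta\|A\|_{p,v}^{1-\theta}$. Apply this to $A^N$, take $N$-th roots, and let $N\to\infty$. We obtain
$$\rho_{p,v}(A)\le\rho_2(A)^\theta\rho_{p,v}(A)^{1-\theta},$$
which proves the claim.

For $p=\infty$, (5) gives $\rho_{\infty,v}(A)\le\|A\|_{2,v}$. Passing to powers gives $\rho_{\infty,v}(A)\le\rho_{2,v}(A)=\rho_2(A)$. ∎

**Proposition 7.** *Let $1\le p\le\infty$. Suppose that every $A\in\mathcal C_{p,v}$ satisfies*
$$\rho_{p,v}(A)=\rho_2(A)\qquad\text{and}\qquad\inf_{F\text{ finite}}\|A-A_F\|_S=0. \tag{6}$$
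*Then every $A\in\mathcal C_{p,v}$ that is invertible on some $\ell^q$, $1\le q\le\infty$, is invertible in $\mathcal C_{p,v}$.*

By Lemma 4 and Proposition 6, the hypothesis holds for all $p>1$.

*Proof.* First let $q=2$. For small $\epsilon>0$, the matrix $X=I-\epsilon A^*A$ has $\rho_{p,v}(X)=\rho_2(X)<1$. So $A^{-1}=\epsilon\sum_{n\ge0}X^nA^*$ lies in $\mathcal C_{p,v}$.

Next suppose that $B\in\mathcal C_{p,v}$ is supported on a finite set $F$ of diagonals and is invertible on $\ell^q$. We show that it is invertible on $\ell^2$. If $q=\infty$, then $B^*$ is invertible on $\ell^1$, so we may assume $q<\infty$.

The function $\chi\mapsto(B^\chi)^{-1}=\chi B^{-1}\bar\chi$ depends only on the restriction of $\chi$ to the subgroup generated by $F$. The dual of that subgroup is a torus times a finite group, and on it the function is smooth in operator norm. Its Fourier coefficients are therefore summable in norm. These coefficients are the diagonals of $B^{-1}$, so $B^{-1}\in\mathcal C_{\infty,1}$. Thus $B$ is invertible on $\ell^2$, and by the first case it is invertible in $\mathcal C_{p,v}$.

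For the general case, Riesz–Thorin gives
$$\|X\|_{2\to2}^2\le\|X\|_{q\to q}\|X\|_{q'\to q'}\le\|X\|_{q\to q}\|X\|_{p,v}.$$
Passing to powers and using (6), we get $\rho_{p,v}=\rho_q$ on $\mathcal C_{p,v}$.

Now let $A$ be invertible on $\ell^q$. Write $A=B+E$ with $B=A_F$, $F$ finite, and $\|E\|_{q\to q}\|A^{-1}\|_{q\to q}<1/2$. Then $B$ is invertible on $\ell^q$, hence in $\mathcal C_{p,v}$. Moreover $\rho_{p,v}(B^{-1}E)\le\|B^{-1}E\|_{q\to q}<1$. So $A=B(I+B^{-1}E)$ is invertible in $\mathcal C_{p,v}$. ∎

## 3. Proof of Theorem 1

### 3.1 Discretization

Let $H=\{0\}\times K\times K^\perp\subset\Xi$. Then $\Xi/H=\mathbb R^{2d_0}\times\Delta$, where $\Delta$ is countable and discrete. Since $\pi(z)\varphi=\varphi$ for $z\in H$, the function $|k_T|$ is $H$-invariant in each variable. Put
$$\Gamma=\tfrac12\mathbb Z^{2d_0}\times\Delta,\qquad Q=[0,\tfrac12)^{2d_0}\times K\times K^\perp,$$
$$\Gamma'=2\mathbb Z^{2d_0}\times\Delta,\qquad Q'=[0,2)^{2d_0}\times K\times K^\perp.$$
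If $G$ is infinite, so is $\Gamma'$.

In each coset $x\in\Gamma$ choose a point $\lambda_x\in\Xi$ at which $v$ is smallest, and set $v(x)=v(\lambda_x)$. This is a weight on $\Gamma$ as in §2. We have $\lambda_x+\lambda_y-\lambda_{x+y}\in H$. The sets $\lambda_x+Q$, $x\in\Gamma$, partition $\Xi$, and so do the sets $\lambda_x+Q'$, $x\in\Gamma'$. Write $[z]=x$ when $z\in\lambda_x+Q$.

We use the following standard facts. There is a window $g=g_1\otimes1_K\in M^1_v$ such that the vectors $g_x=\pi(\lambda_x)g$ have these properties.

- **(F1)** The family $(g_x)_{x\in\Gamma}$ is a Parseval frame [GS, Theorem 2.7 and its proof].
- **(F2)** With $h=|Vg|$ and $\alpha(x)=\sup_{\lambda_x+Q}h$, we have $\alpha\in\ell^1_v(\Gamma)$ [GS, Theorem 2.5].
- **(F3)** The family $(g_x)_{x\in\Gamma'}$ is orthogonal. On the Euclidean factor this is the Wexler–Raz relation [G1, §7.3]. On $G_0$ the system is an orthogonal basis.

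Let $Cf=(\langle f,g_x\rangle)_{x\in\Gamma}$. We also use the basic theory of modulation spaces [G1, Chapters 11–12], [BC]. The maps $C:M^q\to\ell^q$ and $C^*:\ell^q\to M^q$ are bounded, with $C^*C=I$. Every $M^{q,r}_m$ lies in the antidual $M^\infty_{1/v}$ of $M^1_v$, and the pairing is $\int Vf_1\overline{Vf_2}$.

The map $\Phi(T)=CTC^*$ is an injective $*$-homomorphism, and $\Phi(T)(x,y)=\langle Tg_y,g_x\rangle$.

**Lemma 8.** *For $T\in\mathcal B(L^2)$ and $1\le p\le\infty$, we have $N_{p,v}(T)\asymp n_{p,v}(\Phi(T))$, with constants independent of $T$.*

*Proof.* Put $A=\Phi(T)$, and let $|A|$ be its entrywise modulus. Note that
$$|\langle g_y,\pi(z)\varphi\rangle|=h(z-\lambda_y)\le\alpha([z]-y).$$
Let $R(x,y)=\alpha(x-y)$ and $Y=R|A|R^*$. Then $n_{p,v}(Y)\le\|\alpha\|^2_{\ell^1_v}\,n_{p,v}(A)$. Expanding $\pi(z)\varphi$ and $\pi(w)\varphi$ in the frame gives $|k_T(z,w)|\le Y([z],[w])$.

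The element $[z+u]-[z]-[u]$ always lies in the finite set $Z=\{0,\frac12\}^{2d_0}\times\{0\}$. If $\nu$ is the image of $\mu$ under $z\mapsto[z]$, it follows that
$$\|k_T(\cdot+u,\cdot)\|_{L^p(\mu)}\le\sum_{e\in Z}\|Y(\cdot+[u]+e,\cdot)\|_{L^p(\nu)}.$$
Since $v(u)\lesssim v([u]+e)$, integration gives $N_{p,v}(T)\lesssim n_{p,v}(A)$.

Conversely, the inversion formula $f=\int Vf(w)\,\pi(w)\varphi\,dw$ and $H$-invariance give
$$|A(y+x,y)|\le\iint h(s)h(t)\,|k_T(\lambda_y+\lambda_x+s,\ \lambda_y+t)|\,ds\,dt .$$
Given $\nu$, let $\mu_t$ be its image under $y\mapsto\lambda_y+t$, and put $\beta_t(u)=\|k_T(\cdot+u,\cdot)\|_{L^p(\mu_t)}$. Minkowski's inequality and the substitution $u=\lambda_x+s-t$ give
$$\begin{aligned}\sum_xv(x)\|A(\cdot+x,\cdot)\|_{L^p(\nu)}
&\le\iint h(t)\,\beta_t(u)\sum_xv(\lambda_x)\,h(u+t-\lambda_x)\,du\,dt\\
&\le\Big(\sup_z\sum_x(hv)(z-\lambda_x)\Big)\,\|hv\|_{L^1}\,N_{p,v}(T).\end{aligned}$$
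The last step uses $v(\lambda_x)\le v(u)v(t)v(u+t-\lambda_x)$. Both constants are finite by (F2). ∎

### 3.2 Part (a)

We have $N_{\infty,v}(I)=\|v\,V\varphi\|_{L^1}<\infty$, because a submultiplicative weight grows at most exponentially on $\mathbb R^{2d_0}$. So the projection $P=CC^*=\Phi(I)$ lies in $\mathcal C_{\infty,v}$. By Lemma 8, $\Phi$ identifies $\mathcal A_{p,v}$ with the Banach $*$-algebra $P\,\mathcal C_{p,v}P$.

Let $T\in\mathcal A_{p,v}\subset\mathcal A_{1,v}$. The formula
$$V(Tf)(z)=\int k_T(z,w)\,Vf(w)\,dw$$
shows that $T$, and likewise $T^*$, is bounded on $M^1_v$. By duality $T$ extends to $M^\infty_{1/v}$. The extension respects products and satisfies the same formula. Since $m(z)\lesssim v(z-w)m(w)$, it remains to show that the positive kernel $|k_T(z,w)|v(z-w)$ acts boundedly on $L^{q,r}$.

Suppose first that $q,r\le p$ and $\|f\|_{L^{q,r}}=1$. Put $\phi(\xi)=\|f(\cdot,\xi)\|_q$. If $p<\infty$, then $|f(x,\xi)|^q\phi(\xi)^{-q}dx$ (where $0<\phi(\xi)<\infty$) and $\phi(\xi)^rd\xi$ are probability measures. Jensen's inequality for each of them gives, for every bounded Borel function $a$ on $\Xi$,
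$$\|af\|_{L^{q,r}}\le\|a\|_{L^p(\mu)},\qquad d\mu=|f|^q\phi^{r-q}\,dx\,d\xi .$$
If $p=\infty$, use instead $\|af\|_{L^{q,r}}\le\sup|a|$.

Take $a=k_T(\cdot+u,\cdot)$ and integrate against $v(u)\,du$. By Minkowski's inequality, the positive kernel has norm at most $N_{p,v}(T)$ on $L^{q,r}$. The same argument for $T^*$ and duality cover $q,r\ge p'$.

Interpolation of mixed-norm spaces now covers all $(1/q,1/r)$ in the convex hull of $[1/p,1]^2$ and $[0,1/p']^2$. This hull is the region $|1/q-1/r|\le1-1/p$ in the unit square. ∎

### 3.3 Part (b)

The following argument works whenever (6) holds on $\mathcal C_{p,v}(\Gamma)$, in particular for $p>1$.

Let $T\in\mathcal A_{p,v}$ be invertible on $M^q$. Then $A=\Phi(T)+I-P$ belongs to $\mathcal C_{p,v}$ and is invertible on $\ell^q$, with inverse $CT^{-1}C^*+I-P$. By Proposition 7, $A^{-1}\in\mathcal C_{p,v}$.

Since $AC=CT$ and $C^*A=TC^*$, the operator $C^*A^{-1}C$ inverts $T$ on $L^2$. Its image under $\Phi$ is $PA^{-1}P\in\mathcal C_{p,v}$, so it belongs to $\mathcal A_{p,v}$. ∎

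### 3.4 Part (c)

By (F3), the map $Jc=\|g\|_2^{-1}\sum_{x\in\Gamma'}c_xg_x$ is an isometry $\ell^2(\Gamma')\to L^2(G)$.

For a matrix $A$ on $\Gamma'$, extended by zero to $\Gamma$, we have $\Phi(JAJ^*)=\|g\|_2^{-2}PAP$. For any $T$, the matrix $J^*TJ$ is $\|g\|_2^{-2}$ times a submatrix of $\Phi(T)$. Hence
$$A\in\mathcal C_{p,v}(\Gamma')\Rightarrow JAJ^*\in\mathcal A_{p,v},\qquad T\in\mathcal A_{p,v}\Rightarrow J^*TJ\in\mathcal C_{p,v}(\Gamma'). \tag{7}$$

As $\Gamma'$ is infinite, we can choose positions $(y_j+u_j,y_j)$, $j\ge1$, in distinct rows, distinct columns and distinct diagonals. Let $A$ have the entry $c_j/v(u_j)$ at the $j$-th position and zeros elsewhere. Then
$$n_{p,v}(A)=\sup_{\|f\|_p\le1}\sum_j|c_jf(y_j)|=\|c\|_{p'},$$
and the same holds for $A^*$. Choose $c\in\ell^{p_1'}\setminus\ell^{p_2'}$. By (7), $JAJ^*\in\mathcal A_{p_1,v}\setminus\mathcal A_{p_2,v}$. ∎

## 4. The endpoint: sufficiency

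From now on $G$ is infinite, so $|\Omega_j|\to\infty$.

### 4.1 Counting

For $c>0$ and $k\ge0$, let $m_k=m_k(c)$ be the least integer $j\ge0$ with $\log(2+|\Omega_j|)>c2^k$. Interchanging sums gives
$$\sum_k2^{-k}m_k=\sum_{j\ge0}\ \sum_{k:\ c2^k\ge\log(2+|\Omega_j|)}2^{-k}\ \asymp_c\ \sum_{j\ge0}\frac1{\log(2+|\Omega_j|)} .$$
So for each $c>0$,
$$\text{(O)}\iff\sum_k2^{-k}m_k(c)=\infty. \tag{8}$$

Fix an integer $b\ge0$ with $v\le2^b$ on $Q'-Q'$. For $j\in\mathbb Z$ let $F_j=\{x\in\Gamma:v(x)\le2^j\}$, which is empty if $j<0$. Then
$$|Q|\cdot\#F_j^{(n)}\le|\Omega_{j+b}^{(n)}|,\qquad|\Omega_j|\le|Q'|\cdot\#(F_{j+b}\cap\Gamma'). \tag{9}$$
For the first inequality, note that $\lambda_x+Q\subset\Omega^{(n)}_{j+b}$ for each $x\in F_j^{(n)}$. For the second, any tile $\lambda_x+Q'$ that meets $\Omega_j$ has $v(x)\le2^{j+b}$.

### 4.2 Proof of Theorem 2(b)

By §3.3, it suffices to verify (6) for $A\in\mathcal C_{1,v}(\Gamma)$. For every integer $j$,
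$$\|A-A_{F_j}\|_S\le2^{-j}\|A\|_{1,v}. \tag{10}$$
Condition (O) forces every $|\Omega_j|$ to be finite. By (9), every $F_j$ is then finite, so the second part of (6) holds. The first part takes two steps.

**Step 1: (U) implies $\rho_{1,v}=\rho_S$.** For $x_1,\dots,x_n\in\Gamma$ we have
$$v(x_1+\dots+x_n)\le v(\lambda_{x_1}+\dots+\lambda_{x_n})\le\kappa_n(L)\prod_i\big(1+v(x_i)/L\big).$$
Inserting this in the formula for the entries of $A^n$ gives
$$\|A^n\|_{1,v}\le\kappa_n(L)\big(\|A\|_S+\|A\|_{1,v}/L\big)^n .$$
Take $n$-th roots, let $n\to\infty$, and then let $L\to\infty$. We get $\rho_{1,v}(A)\le\|A\|_S$. Passing to powers gives $\rho_{1,v}(A)=\rho_S(A)$.

**Step 2: (O) and regularity imply $\rho_S=\rho_2$ on $\mathcal C_{1,v}$.** By passing to powers, it is enough to show $\rho_S(A)\le\|A\|_{2\to2}$. Suppose this fails. After scaling,
$$\rho_S(A)=1,\qquad\|A\|_{2\to2}\le e^{-\eta}\quad\text{for some }\eta>0.$$
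Put $a_k=\|A^{2^k}\|_S$, so that $a_k\ge1$.

Write $\tau(X,F)=\|X-X_F\|_S$. On the diagonals outside $F+F$, the matrix $X^2$ agrees with
$$X^2-(X_F)^2=(X-X_F)X+X_F(X-X_F).$$
Hence $\tau(X^2,F+F)\le2\|X\|_S\,\tau(X,F)$. By induction,
$$\tau\big(A^{2^k},F^{(2^k)}\big)\le2^ka_0\cdots a_{k-1}\,\tau(A,F).$$
Cauchy–Schwarz on rows and columns gives $\|X_F\|_S\le(\#F)^{1/2}\|X\|_{2\to2}$. Together with (10), this yields for every integer $j$
$$a_k\le\big(\#F_j^{(2^k)}\big)^{1/2}e^{-\eta2^k}+2^{k-j}\|A\|_{1,v}\,a_0\cdots a_{k-1}. \tag{11}$$

Let $\gamma$ be the regularity constant, and choose
$$c=\frac{\eta}{2\gamma},\qquad j_k=m_k(c)-1-b-\gamma k .$$
By (8), $\sum_k2^{-k}j_k=+\infty$.

If $j_k<0$, the first term of (11) with $j=j_k$ vanishes. If $j_k\ge0$, then (9), regularity and the definition of $m_k$ give, for large $k$,
$$\#F_{j_k}^{(2^k)}\le|Q|^{-1}\big(2^k+|\Omega_{m_k-1}|\big)^\gamma\le|Q|^{-1}\big(2^k+e^{c2^k}\big)^\gamma\le e^{\eta2^k}.$$
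In both cases the first term of (11) is at most $1/2\le a_k/2$ for large $k$. For such $k$,
$$a_k\le2^{k+1-j_k}\|A\|_{1,v}\,a_0\cdots a_{k-1}.$$
In terms of $s_k=\log_2(a_0\cdots a_{k-1})\ge0$, this reads
$$\frac{s_{k+1}}{2^{k+1}}\le\frac{s_k}{2^k}+\frac{k+1+\log_2\|A\|_{1,v}}{2^{k+1}}-\frac{j_k}{2^{k+1}} .$$
Summing over $k$ gives $2^{-k}s_k\to-\infty$, which contradicts $s_k\ge0$. ∎

## 5. The endpoint: necessity

We prove Theorem 2(a). Suppose that $A\in\mathcal C_{1,v}(\Gamma')$ and $|\zeta|>\rho_2(A)$. Then $T=\zeta-JAJ^*$ lies in $\mathcal A_{1,v}$ by (7). It is invertible on $L^2$, with
$$T^{-1}=J(\zeta-A)^{-1}J^*+\zeta^{-1}(I-JJ^*),\qquad J^*T^{-1}J=(\zeta-A)^{-1}. \tag{12}$$
If $T^{-1}\in\mathcal A_{1,v}$, then $(\zeta-A)^{-1}\in\mathcal C_{1,v}$ by (7). If $T^{-1}$ is bounded on $M^1$, then $(\zeta-A)^{-1}$ is bounded on $\ell^1$. It therefore suffices to construct counterexamples on $\Gamma'$.

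### 5.1 If (O) fails

Choose $c$ so large that $e^{c2^k}-2\ge|Q'|\,8^{2^k}$ for all $k\ge0$. Put $t_k=m_k(c)+b$ and $D_k=F_{t_k}\cap\Gamma'$. By (8) and (9),
$$\#D_k\ge8^{2^k},\qquad v\le2^{t_k}\text{ on }D_k,\qquad\Theta:=\sum_k2^{-k}t_k<\infty .$$
For $n\ge1$, let $2^{k(n)}$ be the largest power of $2$ dividing $n$.

**Lemma 9.** *The infinite rooted binary tree can be mapped injectively into $\Gamma'$ so that $x-y\in D_{k(n)}$ whenever $x$ has depth $n$ and $y$ is its parent.*

*Proof.* We construct increasing embedded complete binary trees $\mathcal T_k$, rooted at $0$, with levels $0,\dots,2^k-1$. Thus $\#\mathcal T_k<2^{2^k}$. Start with $\mathcal T_0=\{0\}$.

To form $\mathcal T_{k+1}$, attach two translates $y+u+\mathcal T_k$ to each leaf $y$ of $\mathcal T_k$. The root $y+u$ of each translate becomes a child of $y$. Choose the translates one at a time, each with $u\in D_k$ and disjoint from the set $Z$ of points already used.

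This is possible. Indeed $\#Z<2^{2^{k+1}}$, so the forbidden set $Z-\mathcal T_k-y$ has fewer than $2^{2^{k+1}}2^{2^k}=8^{2^k}$ elements.

The attaching edges end at depth $2^k$ and have increments in $D_k$. The other new edges satisfy the requirement because $k(2^k+n)=k(n)$ for $0<n<2^k$. The union of the $\mathcal T_k$ is the desired tree. ∎

Put $w_n=2^{-t_{k(n)}}$. If $y$ is a vertex of depth $n-1$ with children $x$ and $x'$, define
$$A\delta_y=\tfrac12w_n(\delta_x+\delta_{x'}).$$
Put $A\delta_y=0$ if $y$ is not in the tree. Each column has at most two nonzero entries, each row has at most one, and every weighted entry is at most $1/2$. So $\|A\|_{1,v}\le1$.

If $y$ has depth $l$, then $A^N\delta_y$ has exactly $2^N$ nonzero entries, all equal to $2^{-N}w_{l+1}\cdots w_{l+N}$. For distinct $y$ these vectors have disjoint supports. Hence
$$\|A^N\|_{q\to q}=2^{-N/q'}\sup_{l\ge0}w_{l+1}\cdots w_{l+N},\qquad\text{so}\qquad\rho_q(A)=2^{-1/q'}\rho_1(A).$$
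At most $N2^{-k}$ integers $n\le N$ have $k(n)=k$. Thus $w_1\cdots w_N\ge2^{-N\Theta}$, and $\rho_1(A)\ge2^{-\Theta}>0$.

Take $\zeta$ in the $\ell^1$-spectrum of $A$ with $|\zeta|=\rho_1(A)$. Then $\zeta-A$ is invertible on $\ell^q$ for every $q>1$. As a boundary point of the $\ell^1$-spectrum, $\zeta$ is an approximate eigenvalue, so $\zeta-A$ is not bounded below on $\ell^1$. In particular its $\ell^2$-inverse is not bounded on $\ell^1$.

By (12), $T^{-1}$ is not bounded on $M^1$. Hence $T^{-1}\notin\mathcal A_{1,v}$.

### 5.2 If (U) fails

There are $L\ge1$ and $\delta>0$ such that, for arbitrarily large $n$, some $z_1,\dots,z_n\in\Xi$ satisfy
$$v(z_1+\dots+z_n)\prod_i\min\big(1,L/v(z_i)\big)\ge e^{\delta n}.$$
Define $y_i\in\Gamma'$ by $z_1+\dots+z_i\in\lambda_{y_i}+Q'$, with $y_0=0$. Then $v(y_i-y_{i-1})\le2^bv(z_i)$ and $v(z_1+\dots+z_n)\le2^bv(y_n)$. With $L'=2^bL$ and $\omega=\min(1,L'/v)$, we get
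$$v(y_n-y_0)\prod_i\omega(y_i-y_{i-1})\ge2^{-b}e^{\delta n}. \tag{13}$$

Erase the loops of the path $(y_i)$. Since $\omega\le1$, the left side of (13) does not decrease. We obtain a path with distinct vertices and some length $n'\le n$. By submultiplicativity, the left side of (13) for this path is at most $(L')^{n'}$. So $n'\to\infty$ as $n\to\infty$.

Since $\Gamma'$ is infinite, we can translate a sequence of these paths so that they are pairwise disjoint. On each path set $A(y_i,y_{i-1})=\omega(y_i-y_{i-1})$, and let all other entries vanish. Each row and column has at most one nonzero entry, so $\|A\|_{2\to2}\le1$ and $\|A\|_{1,v}\le L'$.

By (13), $\|A^{n'}\|_{1,v}\ge2^{-b}e^{\delta n'}$ for arbitrarily large $n'$. Hence $\rho_{1,v}(A)\ge e^\delta>\rho_2(A)$. Take $\zeta$ of maximal modulus in the spectrum of $A$ in $\mathcal C_{1,v}$. Then (12) gives an $L^2$-invertible $T\in\mathcal A_{1,v}$ with $T^{-1}\notin\mathcal A_{1,v}$. This completes the proof of Theorem 2. ∎

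## 6. Concrete weights

### 6.1 Proof of Corollary 3

For $G=\mathbb Z^d$, take $K=\{0\}$ and let $v$ depend only on the first variable of $\Xi=\mathbb Z^d\times\mathbb T^d$. Then $\varphi=\delta_0$ and $\Gamma=\Gamma'=\mathbb Z^d$, and $\mathcal A_{p,v}=\mathcal C_{p,v}(\mathbb Z^d)$. So both cases of the corollary fall under Theorem 2. The weight is admissible because $\psi$ is subadditive and sublinear.

The set $\Omega_j$ is the closed ball of radius
$$R_j=\sup\{t:\psi(t)\le j\log2\}\in[0,\infty],$$
multiplied by $\mathbb T^d$ in the discrete case.

*Regularity.* There is nothing to prove if $R_j=\infty$. In $\mathbb R^{2d}$ we have $|\Omega_j^{(n)}|=n^{2d}|\Omega_j|$. In the discrete case,
$$|\Omega_j^{(n)}|\le(2n\lfloor R_j\rfloor+1)^d\le(n|\Omega_j|)^d.$$
So $\gamma=2d+1$ works in both cases.

*Condition (U).* If $\psi\le\log L$ everywhere, then $\kappa_n(L)\le L$. Otherwise choose $R$ with $\psi(R)=\log L$. The increments of a concave function are nonincreasing, so for $t_1,\dots,t_n\ge0$,
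$$\psi\Big(\sum_i t_i\Big)\le\psi\Big(nR+\sum_i(t_i-R)_+\Big)\le\psi(nR)+\sum_i\big(\psi(t_i)-\log L\big)_+ .$$
Hence $\kappa_n(L)\le e^{\psi(nR)}=e^{o(n)}$.

*Condition (O).* We have $\log(2+|\Omega_j|)\asymp\log(2+R_j)$. Also $R_j<t$ if and only if $j\log2<\psi(t)$. Therefore
$$\sum_{j\ge0}\frac1{\log(2+R_j)}=\sum_{j\ge0}\int_{R_j}^\infty\frac{dt}{(2+t)\log^2(2+t)}=\int_0^\infty\frac{\lceil\psi(t)/\log2\rceil}{(2+t)\log^2(2+t)}\,dt .$$
So (O) is equivalent to (3), and Theorem 2 gives the stated equivalences. The last assertion of the corollary is the example of §5.1. ∎

### 6.2 Weakly subadditive weights on any group

Suppose $v$ is admissible and $v(z+w)\le2^\gamma\max(v(z),v(w))$ for some integer $\gamma\ge1$. Then $\Omega_j^{(2^k)}\subset\Omega_{j+\gamma k}$, so $v$ is regular. Also $v(z_1+\dots+z_n)\le(2n)^\gamma\max_iv(z_i)$, so $\kappa_n(L)\le(2n)^\gamma L$ and (U) holds.

For such weights on any infinite $G$, the algebra $\mathcal A_{1,v}$ is therefore inverse-closed if and only if (O) holds. This covers all nondecreasing radial admissible weights on the phase space of a $p$-adic field, with the maximum norm.

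### 6.3 Comparison with the earlier classes

If $1<p<\infty$ and $1/w\in\ell^{p'}$, Hölder's inequality gives
$$\sum_u\|A_uf\|_p\le\|1/w\|_{p'}\Big(\sum_uw(u)^p\|A_uf\|_p^p\Big)^{1/p}\le\|1/w\|_{p'}\|A\|_{1,w}\|f\|_p .$$
So on $\mathbb Z^d$ the inverse-closed algebra $\bigcup_{p>1}\mathcal C_{p,1}$ contains both the convolution-dominated matrices and every Schur algebra satisfying (2).

For each $p<\infty$, the algebra $\mathcal C_{p,1}$ also contains matrices outside the sum of those two classes. Take the example of §3.4 with $v=1$, $|u_j|\ge2^j$ and $c\in\ell^{p'}\setminus\ell^1$. A matrix from either earlier class has summable entries at the positions $(y_j+u_j,y_j)$, whereas this matrix does not.

## References

[Bar] B. A. Barnes, *The spectrum of integral operators on Lebesgue spaces*, J. Operator Theory 18 (1987).

[Bas] A. G. Baskakov, *Wiener's theorem and asymptotic estimates for elements of inverse matrices*, Funct. Anal. Appl. 24 (1990).

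[BC] F. Bastianoni, E. Cordero, *Quasi-Banach modulation spaces and localization operators on locally compact abelian groups*, arXiv:2107.10352.

[BG] M. Beceanu, M. Goldberg, *Schrödinger dispersive estimates for a scaling-critical class of potentials*, Comm. Math. Phys. 314 (2012); arXiv:1009.5285.

[CG] E. Cordero, G. Giacchi, *Quasi-Banach algebras and Wiener properties for pseudodifferential and generalized metaplectic operators*, J. Pseudo-Differ. Oper. Appl. 14 (2023).

[DS] P. A. Dabhi, K. B. Solanki, *Inverse-closedness of weighted Schur and BGS type quasi-Banach algebras*, arXiv:2509.16641.

[FGL] G. Fendler, K. Gröchenig, M. Leinert, *Convolution-dominated operators on discrete groups*, Integral Equations Operator Theory 61 (2008).

[GKW] I. Gohberg, M. A. Kaashoek, H. J. Woerdeman, *The band method for positive and strictly contractive extension problems: an alternative version and new applications*, Integral Equations Operator Theory 12 (1989).

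[G1] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[G2] K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006).

[GL] K. Gröchenig, M. Leinert, *Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices*, Trans. Amer. Math. Soc. 358 (2006).

[GR] K. Gröchenig, Z. Rzeszotnik, *Banach algebras of pseudodifferential operators and their almost diagonalization*, Ann. Inst. Fourier 58 (2008).

[GS] K. Gröchenig, T. Strohmer, *Pseudodifferential operators on locally compact abelian groups and Sjöstrand's symbol class*, J. Reine Angew. Math. 613 (2007). Numbering refers to arXiv:math/0604294.

[H] A. Hulanicki, *On the spectrum of convolution operators on groups with polynomial growth*, Invent. Math. 17 (1972).

[KB] L. Köhldorfer, P. Balazs, *Wiener pairs of Banach algebras of operator-valued matrices*, arXiv:2407.16416.

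[N] D. J. Newman, *A simple proof of Wiener's 1/f theorem*, Proc. Amer. Math. Soc. 48 (1975).

[Sj] J. Sjöstrand, *Wiener type algebras of pseudodifferential operators*, Séminaire sur les Équations aux Dérivées Partielles 1994–1995, École Polytechnique.

[Su] Q. Sun, *Wiener's lemma for infinite matrices*, Trans. Amer. Math. Soc. 359 (2007).

[T1] R. Tessera, *Left inverses of matrices with polynomial decay*, J. Funct. Anal. 259 (2010); arXiv:0801.1532.

[T2] R. Tessera, *The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed*, Monatsh. Math. 164 (2011).
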